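\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\ts}{\otimes}
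\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{BPS Lie algebras from vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the vertex algebra dual to the cohomological Hall algebra $\cH$ of an arbitrary quiver with potential and generic stability. For symmetric quivers without potential, this was done by Dotsenko and Mozgovoy. We show that $\cH^\vee$ is the vacuum module of the compactly supported Hall algebra with the Euler class inverted, and that it degenerates canonically to the level zero affine vertex algebra of the compactly supported BPS Lie algebra. A second degeneration proves the conjecture of Dotsenko and Mozgovoy on the perverse graded object of $\cH^\vee$. Finally, we construct a symmetric quiver with potential for which $\cH^\vee$ itself is not a universal enveloping vertex algebra.
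\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Soibelman \cite{KS} attached to a quiver with potential $(Q,W)$ its cohomological Hall algebra (CoHA) $\cH$. If $Q$ is symmetric, or if one restricts to semistable representations of one slope for a generic stability, then $\cH$ has a perverse filtration whose first step $\fg$ is the BPS Lie algebra of Davison and Meinhardt \cite{DMe}. The characters of the components of $\fg$ are the refined Donaldson--Thomas (DT) invariants.
\medskip

For symmetric $Q$ and $W=0$, Dotsenko and Mozgovoy \cite{DMo} proved that the graded dual of $\cH$ is a vertex bialgebra of the form
\begin{equation}\label{eq:DMo}
\cH^\vee\cong\cU(C)=U(\fL)\ts_{U(\fL_+)}\bQ .
\end{equation}
Here $C$ is a vertex Lie algebra which is free over $\bQ[\partial]$, and $\fL=\fL_-\oplus\fL_+$ is its coefficient algebra. The Lie algebra $C/\partial C$ computes the DT invariants, but it is usually non-abelian, while $\fg$ is abelian in this case. They conjectured \cite[\S5.4]{DMo} that, for any potential, $\cH^\vee$ is a vertex bialgebra whose perverse graded object has the form $\cU(C)$, with DT invariants given by $C/\partial C$.
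\medskip

The required vertex bialgebra was constructed by Jindal, Kaubrys and Latyntsev \cite{JKL}, following Joyce \cite{Jo}, Latyntsev \cite{La} and Davison \cite{Da}. They recovered \eqref{eq:DMo} from the Milnor--Moore theorem of \cite{HLX}. That argument needs $\cH$ to be commutative, which usually fails in the presence of a potential. For symmetric $Q$ and $W=0$, the perverse filtration was described by Jindal and Negu\c{t} \cite{JN}.
\medskip

In this paper we describe the vertex algebra $\cH^\vee$ in general. The answer involves a second Hall algebra $\cH^c$, defined in the same way as $\cH$ but with compact supports on the coarse moduli space, and its BPS Lie algebra $\fg^c$. (For $2$-Calabi--Yau categories, such compactly supported versions appear in \cite{DHS}.) Multiplication by the Euler class $e$ of the tautological bundle is an algebra endomorphism of $\cH^c$, so we can form the algebra $\cH^c[e^{-1}]$.

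\begin{theorem}[Theorems \ref{th:vacuum}, \ref{th:fields}, \ref{th:perverse} and \ref{th:lie}]\label{th:main}
Let $(Q,W)$ be any quiver with potential, and let $\cH$ be the CoHA of semistable representations of a fixed slope for a generic stability. Then $V=\cH^\vee$ has a canonical structure of a vertex algebra, which is a vertex bialgebra if $Q$ is symmetric, and the following holds.
\begin{enumerate}
\item There is a canonical isomorphism
\[V\cong\cH^c[e^{-1}]\ts_{\cH^c}\bQ .\]
Under it, the vertex operators are obtained by inverting the vertex coproduct of $\cH^c$, see \eqref{eq:fields}.
\item $V$ has a canonical filtration such that
\[\gr V\cong\cU(\Cur\fg^c)\]
as vertex bialgebras, where $\Cur\fg^c=\bQ[\partial]\ts\fg^c$ is the current vertex Lie algebra. In particular, $V$ is freely generated by a copy of $\fg^c$.
\item The perverse graded object of $V$ is isomorphic, as a vertex bialgebra, to $\cU(C)$, where $C=\bQ[\partial]\ts\fg^\vee$ is abelian. Thus the conjecture of Dotsenko and Mozgovoy is true.
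\end{enumerate}
\end{theorem}

Part (1) extends \eqref{eq:DMo} without passing to any graded object: in the setting of \cite{DMo} we have $\cH^c\cong U(\fL_+)$ and $\cH^c[e^{-1}]\cong U(\fL)$ (Remark \ref{rm:zero}). Part (3) shows that the perverse graded object forgets all brackets, even for $W=0$. The filtration in part (2) retains the bracket of the generators, and the main point there is that Verdier duality exchanges the Hall commutator with the residue of the vertex coproduct. This also identifies the Lie algebra $C/\partial C$ of \cite{DMo} with $\fg^c$ (Corollary \ref{cor:comm}). For degenerations of the Hall product itself in the $2$-Calabi--Yau case, see \cite{HJ}. The integrality theorem of \cite{DMe} is an input to parts (2) and (3), and we do not reprove it.
\medskip

One would like to remove the graded objects from parts (2) and (3), and to have $V\cong\cU(C)$ as in \eqref{eq:DMo}. If $\cH$ is not commutative, this cannot be an isomorphism of coalgebras, but it could still be an isomorphism of vertex algebras. We show that this fails too. For an analogous phenomenon for connected Hopf algebras, see \cite{BGZ}.

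\begin{theorem}[Theorem \ref{th:counter}]
There is a symmetric quiver with six vertices and a potential such that the graded vertex algebra $\cH^\vee$ is not isomorphic to $\cU(C)$ for any graded vertex Lie algebra $C$.
\end{theorem}

\subsection*{Structure of the paper}
In \S\ref{sec:conv}, we fix our conventions. In \S\ref{sec:coha}, we recall CoHAs, their vertex coproducts and their modules, in a form which applies both to $\cH$ and to $\cH^c$. In \S\ref{sec:vacuum}, we prove part (1) of Theorem \ref{th:main} by integrating over non-commutative Hilbert schemes. In \S\ref{sec:env}, we prove parts (2) and (3); the bracket is computed by applying part (1) to a pair of stable representations. In \S\ref{sec:counter}, we construct the counterexample.

\section{Conventions}\label{sec:conv}

Vector spaces and sheaves are over $\bQ$, and varieties are over $\bC$. All degrees are cohomological.

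\subsection{Quivers and moduli spaces}
Let $Q$ be a finite quiver with set of vertices $I$, Euler form $\chi$ and potential $W$. For a dimension vector $d$, put $|d|=\sum_id_i$. We fix a slope function $\theta\cdot d/|d|$, where $\theta\in\bQ^I$, and a slope $\mu$. From now on, representations and subrepresentations are semistable of slope $\mu$ or zero, and dimension vectors have slope $\mu$ or are zero. We assume that the stability is \emph{generic}, meaning that
\begin{equation}\label{eq:generic}
\chi(d,d')=\chi(d',d)
\end{equation}
for all such dimension vectors. If $Q$ is symmetric, one can take $\theta=0$ and $\mu=0$, so that all representations are allowed.

Let $\fM_d=[R_d^{\mathrm{ss}}/G_d]$ be the stack of representations of dimension $d$, and let $\pi\colon\fM_d\to M_d$ be the map to the coarse moduli space. Put $M=\coprod_dM_d$. The direct sum maps $\oplus\colon M_d\times M_{d'}\to M_{d+d'}$ are finite \cite{MR}.

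\subsection{Graded vector spaces and vertex algebras}
Our spaces are graded by dimension vectors and by degrees. A subscript $+$ denotes the sum of the components with $d\ne0$, and $\vee$ denotes the graded dual. The component of dimension $d$ will be shifted by $\chi(d,d)$, and we treat this shift as a renumbering of degrees which creates no signs. Instead, elements of dimensions $d,d'$ and unshifted degrees $k,l$ are exchanged by the braiding $\sigma$ with the sign $(-1)^{\chi(d,d')+kl}$. This extends the convention of \cite{DMo} and is equivalent to the sign twist of \cite{DMe}. Commutators, locality, symmetric algebras, tensor products of algebras and pairings of tensor products all use $\sigma$.

We write $Y(a,z)b=Y(z)(a\ts b)=\sum_na_{(n)}b\,z^{-n-1}$ and $\partial a=a_{(-2)}\one$, where $z$ has degree $2$. A \emph{vertex bialgebra} is a vertex algebra with a coalgebra structure whose coproduct and counit are morphisms of vertex algebras. We use the following facts about the universal enveloping vertex algebra $\cU(C)$ of a vertex Lie algebra $C$, see \cite[\S4]{DMo}. The functor $\cU$ is left adjoint to the forgetful functor. The ordered monomials $c^1_{(-1)}\cdots c^r_{(-1)}\one$ in a basis of $C$ identify $\cU(C)$ with the symmetric algebra $S(C)$ (the PBW theorem). Finally, $\cU(C)$ is a connected cocommutative vertex bialgebra with space of primitive elements $C$.

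For a Lie algebra $\fl$, the vertex Lie algebra $\Cur\fl=\bQ[\partial]\ts\fl$ is defined by $a_{(0)}b=[a,b]$ and $a_{(n)}b=0$, for $a,b\in\fl$ and $n>0$. Its envelope is the affine vertex algebra of $\fl$ of level zero.

\subsection{Cohomology theories}\label{sec:theories}
We consider two pairs of functors from bounded below constructible complexes on $M$ to graded vector spaces.
\begin{itemize}
\item[(A)] $\Gamma F=H^*(M,\phi_WF)$ and $\Gamma^cF=H^*_c(M,\phi_WF)$, taken componentwise. Here $\phi_W=\bigoplus_{c\in\bC}\phi_{\Tr W-c}$ is the vanishing cycle functor, normalised by $\phi_0=\mathrm{id}$. Under the customary assumption on critical values, only $c=0$ contributes.
\item[(B)] $\Gamma F=\bigoplus_EH^*(i_E^*F)$ and $\Gamma^cF=\bigoplus_EH^*(i_E^!F)$. Here $E$ runs over the points $E_1^m\oplus E_2^n$ of $M$, for two fixed non-isomorphic stable representations $E_1,E_2$.
\end{itemize}
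Theorem \ref{th:main} concerns case (A); case (B) is auxiliary. In both cases, $\Gamma$ and $\Gamma^c$ are cohomological functors of finite amplitude on each $M_d$, with finite-dimensional values on bounded complexes. They are symmetric monoidal for the product $\oplus_*(-\boxtimes-)$, and there is a monoidal isomorphism $\Gamma^cF\cong(\Gamma\,\bD F)^\vee$ for bounded $F$, where $\bD$ is Verdier duality. In case (A), this is the Thom--Sebastiani theorem together with the self-duality of vanishing cycles, see \cite{Ma}, \cite[\S2]{BBDJS} and \cite{DMe}. The results of \S\S\ref{sec:coha}--\ref{sec:env} hold for any pair with these properties. In particular, $\Gamma$ and $\Gamma^c$ may be exchanged.

For a smooth quotient stack $f\colon X\to M$, put $h(X)=\Gamma(f_*\bQ_X)$ and $h^c(X)=\Gamma^c(f_*\bQ_X)$. These are modules over $H^{\mathrm{even}}(X)$. They have pullbacks, pushforwards along proper representable maps, K\"unneth isomorphisms and Gysin sequences. They satisfy homotopy invariance and the base change, projection and self-intersection formulas, since all of these hold for the complexes $f_*\bQ_X$.

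The localisation theorem holds as well. Indeed, let $G\times\Gm$ act on a smooth variety $X$ over $M$, with $G$ a product of general linear groups, and write $H^*(B\Gm)=\bQ[z]$. The equivariant cohomology ring of $X\setminus X^{\Gm}$ is annihilated by a monic polynomial in $H^*(BG)[z]$, hence so is every module over it.

If $X$ is a smooth variety which is proper over $M_d$, then duality gives a perfect pairing $h^c(X)\ts h(X)\to\bQ$, which we write as $\int_Xfg$. It is compatible with products, and pullback is adjoint to pushforward. If $\Gm$ acts on $X$ over $M_d$, there is also a $\bQ[z]$-bilinear equivariant pairing with the same adjunction. Its coefficient of $z^k$ is the pairing on $X\times^{\Gm}(\bC^{k+1}\setminus0)$.

\section{CoHA and CoHA-modules}\label{sec:coha}

The results of this section are variants of known ones. We include proofs where we need them for a general $\Gamma$.

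\subsection{Definition of CoHA}
Put
\[\cA_d=\pi_*\bQ_{\fM_d}[-\chi(d,d)],\qquad \cH=\bigoplus_d\Gamma\cA_d,\qquad \cH^c=\bigoplus_d\Gamma^c\cA_d .\]
Pullback to the stack of short exact sequences, followed by pushforward to the stack of middle terms, defines morphisms $\oplus_*(\cA_d\boxtimes\cA_{d'})\to\cA_{d+d'}$. They induce associative products $*$ on $\cH$ and $\cH^c$, in which the first factor corresponds to the subrepresentation. In case (A), $\cH$ is the CoHA of \cite{KS}, because $\phi_W$ commutes with $\pi_*$ \cite{DMe}.

For $d\ne0$, let $\cG_d=\mathrm{IC}_{M_d}[-1]$ if there is a stable representation of dimension $d$, and $\cG_d=0$ otherwise. Put $\fg=\bigoplus_{d\ne0}\Gamma\cG_d$ and $\fg^c=\bigoplus_{d\ne0}\Gamma^c\cG_d$. We write $\tau_{\le p}$ for perverse truncation.

\begin{theorem}[{\cite[Theorem A and \S1.5]{DMe}}]\label{th:integrality}
The complex $\cA=\bigoplus_d\cA_d$ is the direct sum of its shifted perverse cohomology sheaves. It is isomorphic to the symmetric algebra, for $\oplus_*(-\boxtimes-)$, on $\bigoplus_{d\ne0}\cG_d\ts\bQ[u]$, where $u$ has degree $2$.
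\end{theorem}

Thus, for $d\ne0$, the complex $\cA_d$ lies in perverse degrees $\ge1$, and $\tau_{\le1}\cA_d=\cG_d$. The subspaces $P_p\cH=\Gamma(\tau_{\le p}\cA)$ form the \emph{perverse filtration}, and
\begin{equation}\label{eq:integrality}
\gr^P\cH\cong S(\fg\ts\bQ[u])
\end{equation}
as graded vector spaces, with $\fg u^k$ in perverse degree $2k+1$. Each $\fg_d$ is finite-dimensional. Each $\cH_d$ is bounded below and finite-dimensional in every degree.

We denote by $\bx=\bigsqcup_i\bx_i$ the Chern roots of the tautological bundles on $\fM_d$, and put
\[e(\bx)=\prod_{x\in\bx}x,\qquad p_{i,k}(\bx)=\sum_{x\in\bx_i}x^k,\qquad p_k=\sum_ip_{i,k}.\]
By the projection formula, multiplication by $e$ is an algebra endomorphism of $\cH$ and of $\cH^c$, and multiplication by $p_k$ is a derivation.

\subsection{The vertex coproduct}
Let $\bx,\by$ be the Chern roots on the two factors of $\fM_d\times\fM_{d'}$. The Euler class of $-\RHom$ is the formal product $K(\bx,\by)=\prod(y-x)^{-\chi(i,j)}$. Here and in the next formula, products are over $i,j\in I$, $x\in\bx_i$ and $y\in\by_j$. We define series in $z^{-1}$ by
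\begin{align*}
\Psi_z(\bx,\by)&=(-z)^{-\chi(d,d')}\prod\Big(1+\frac{x-y}z\Big)^{-(\chi(i,j)+\chi(j,i))/2},\\
R_z(\bx,\by)&=\prod\Big(1+\frac{x-y}z\Big)^{(\chi(j,i)-\chi(i,j))/2}.
\end{align*}
If $Q$ is symmetric, then $R_z=1$. In general, \eqref{eq:generic} gives
\begin{equation}\label{eq:K}
K(\bx+z,\by)=\Psi_zR_z,\qquad K(\by,\bx+z)=(-1)^{\chi(d,d')}\Psi_zR_z^{-1}.
\end{equation}
For $f\in\cH_{d+d'}$, let $f(\bx+z,\by)\in(\cH_d\ts\cH_{d'})[z]$ be its pullback along
\[B\Gm\times\fM_d\times\fM_{d'}\to\fM_{d+d'},\qquad(L,E,E')\mapsto(L\ts E)\oplus E'.\]
The \emph{vertex coproduct} $\Delta\colon\cH\to(\cH\ts\cH)((z^{-1}))$ has components
\[\Delta_{d,d'}f=f(\bx+z,\by)/\Psi_z(\bx,\by).\]
It has degree zero, and it is defined on $\cH^c$ by the same formula. For symmetric $Q$, this is the coproduct of \cite{JKL}. For other quivers we have symmetrised the kernel, in order to obtain locality.

Put $V=\cH^\vee$. Let $Y(z)$ be dual to $\Delta$, let $\delta\colon V\to V\ts V$ be dual to $*$, and let $\one\in V_0$ be dual to the unit.

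\begin{proposition}[cf.\ \cite{Jo,Da,JKL}]\label{prop:bialg}
The triple $(V,Y,\one)$ is a vertex algebra, and
\begin{equation}\label{eq:compat}
\Delta(f*g)=(*\ts*)\,\sigma_{23}\,R_{14}R_{32}^{-1}(\Delta f\ts\Delta g),
\end{equation}
where $R_{kl}$ is $R_z$ evaluated on the Chern roots of the $k$-th and $l$-th factors. In particular, $V$ is a vertex bialgebra if $Q$ is symmetric.
\end{proposition}

\begin{proof}
Each $V_d$ is bounded above, so $Y(a,z)b\in V((z))$. The vacuum axioms hold because $\Psi_z=1$ if $d=0$ or $d'=0$, and $e^{z\partial}$ is dual to $f\mapsto f(\bx+z)$. The translation axiom follows from $\Psi_z(\bx+v,\by+w)=\Psi_{z+v-w}(\bx,\by)$. By the same identity, $\ang{Y(a,z)Y(b,w)c,f}$ is the expansion for $|z|>|w|$ of
\[\Big\langle a\ts b\ts c,\ \frac{f(\bx+z,\by+w,\bu)}{\Psi_{z-w}(\bx,\by)\Psi_z(\bx,\bu)\Psi_w(\by,\bu)}\Big\rangle .\]
Every element of $V$ is annihilated by tautological classes of large degree. Hence this is a rational function, whose pole at $z=w$ has order bounded in terms of $a$ and $b$. Locality now follows from $\Psi_{-z}(\by,\bx)=(-1)^{\chi(d,d')}\Psi_z(\bx,\by)$.

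To prove \eqref{eq:compat}, let $\Gm$ act on $R^{\mathrm{ss}}_{d+d'}$ by scaling the summand $\bC^d$ of $\bC^{d+d'}$. Then $(f*g)(\bx+z,\by)$ is the $G_d\times G_{d'}\times\Gm$-equivariant restriction of $f*g$ to the fixed locus. The class $f*g$ is pushed forward from the variety of representations with a chosen subrepresentation. The fixed components of this variety are products of two varieties of the same kind, for $d$ and for $d'$. On such a component, let $(\bx'+z)\sqcup\by'$ and $(\bx''+z)\sqcup\by''$ be the Chern roots of the subrepresentation and of the quotient. By localisation, the component contributes the pushforward of
\[f(\bx'+z,\by')\,g(\bx''+z,\by'')\,K(\bx'+z,\by'')\,K(\by',\bx''+z),\]
where the last two factors are the ratio of the Euler classes of the two normal bundles. We divide by $\Psi_z(\bx'\sqcup\bx'',\by'\sqcup\by'')$, which is a product of four factors, and apply \eqref{eq:K}. The sign in \eqref{eq:K} and the Koszul sign together give $\sigma_{23}$.
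\end{proof}

\subsection{Modules over CoHA}
Let $\Hilb_{d,n}$ be the moduli space of tuples $(E,s_1,\dots,s_n)$, where $E$ has dimension $d$ and the vectors $s_k\in\bigoplus_iE_i$ are not all contained in one proper subrepresentation. It is smooth, projective over $M_d$, and of dimension $n|d|-\chi(d,d)$ if non-empty \cite{ER}. In ordinary cohomology, the next result is due to Franzen \cite{Fr}. The proof uses the argument of Atiyah and Bott \cite{AB}.

\begin{lemma}\label{lm:kirwan}
The pullback $\cH_d\to h(\Hilb_{d,n})$ is surjective, with kernel $(\cH*e^n\cH_+)_d$. The same holds for $\cH^c$.
\end{lemma}

\begin{proof}
The stack $\fF$ of all tuples $(E,s_1,\dots,s_n)$ is a vector bundle over $\fM_d$, so $h(\fF)=\cH_d$. We stratify it by the dimension vector $d'$ of the smallest subrepresentation containing all $s_k$, and order the strata $\fF_{d'}$ so that $|d'|$ is non-increasing. The first stratum is $\Hilb_{d,n}$.

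Let $\widetilde\fF_{d'}$ be the stack of tuples together with a subrepresentation $E'$ of dimension $d'$ which contains all $s_k$. It is smooth, and it is proper over $\fF$. We have $h(\widetilde\fF_{d'})=\cH_{d'}\ts\cH_{d-d'}$, and the pushforward to $\fF$ is $f\ts g\mapsto f*e^ng$. Over the open union of the strata up to $\fF_{d'}$, the map $\widetilde\fF_{d'}\to\fF$ is injective with image $\fF_{d'}$. It is also unramified there, since a homomorphism $E'\to E/E'$ which kills all $s_k$ is zero. So it is a closed embedding there, and $h(\fF_{d'})=h(\Hilb_{d',n})\ts\cH_{d-d'}$.

The normal bundle of $\fF_{d'}$ has class $n[E/E']-[\RHom(E',E/E')]$. Its Euler class becomes a monic polynomial in $z$ when the Chern roots of $E/E'$ are translated by $z$, so it acts injectively on $h(\fF_{d'})$. Therefore all Gysin sequences of the stratification are short exact. This proves surjectivity, and shows that the kernel is filtered by the spaces $h(\fF_{d'})$ with $d'\ne d$. By surjectivity for $d'$, every element of $h(\fF_{d'})$ is represented by a sum of classes $f*e^ng$.
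\end{proof}

\section{CoHA and the vacuum module}\label{sec:vacuum}

\subsection{The graded dual of CoHA}
The subvariety $\Hilb_{d,n}\subset\Hilb_{d,n+1}$ is the transversal zero locus of $s_{n+1}$, so its class is $e$. Hence the formula
\[\ang{\rho(e^{-n}g),f}=\int_{\Hilb_{d,n}}g\,f,\qquad g\in\cH^c_d,\ f\in\cH_d,\]
defines a map $\rho\colon\cH^c[e^{-1}]\to V$. It has degree zero.

\begin{theorem}\label{th:vacuum}
The map $\rho$ induces an isomorphism $\cH^c[e^{-1}]\ts_{\cH^c}\bQ\cong V$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:kirwan} and duality on $\Hilb_{d,n}$, the map $g\mapsto\rho(e^{-n}g)$ has kernel $\cH^c*e^n\cH^c_+$, and its image is the annihilator of $\cH*e^n\cH_+$. Taking the union over $n$, we find that the kernel of $\rho$ is $\cH^c[e^{-1}]*\cH^c_+$. For fixed $d$, the lowest degree of $(\cH*e^n\cH_+)_d$ tends to infinity with $n$, so $\rho$ is surjective.
\end{proof}

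Thus $V$ is a left $\cH^c[e^{-1}]$-module, with $\rho(g)=g\cdot\one$.

\subsection{Vertex operators}
Let $\cH^c_z$ be the algebra of fractions
\[\xi=\frac g{e(\bx-z)^m\,e(\bx)^n},\qquad g\in\cH^c[z^{\pm1}].\]
Expansion in powers of $z$ is an algebra homomorphism $\iota\colon\cH^c_z\to\cH^c[e^{-1}]((z))$. We extend $\Delta$ linearly in $z$, and then to $\cH^c_z$ by
\[\Delta\xi=\frac{\Delta g}{e(\bx)^m\,e(\by-z)^m\,e(\bx+z)^n\,e(\by)^n},\]
expanded in powers of $z^{-1}$. Since each $V_d$ is bounded above, $(\rho\ts\rho)\Delta\xi$ is a Laurent polynomial in $z$.

\begin{theorem}\label{th:fields}
The map $(\rho\ts\rho)\Delta\colon\cH^c_z\to(V\ts V)[z^{\pm1}]$ is surjective, and
\begin{equation}\label{eq:fields}
Y(z)\big((\rho\ts\rho)\Delta\xi\big)=\rho(\iota\xi),\qquad\xi\in\cH^c_z.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $g\in\cH^c_d$. Let $f\in\cH_d$, and let $\Gm$ act on $\Hilb_{d,m+n}$ by scaling $s_1,\dots,s_m$. On the quotient stack, these vectors are maps $L\to E$ from a line bundle with $c_1(L)=z$. We compute the equivariant integral $J=\int_{\Hilb_{d,m+n}}gf\in\bQ[z]$ in two ways.

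The fixed components are $\Hilb_{d',m}\times\Hilb_{d'',n}$, where $d'+d''=d$. On such a component, the Chern roots of $E$ are $(\bx+z)\sqcup\by$, and the normal bundle has Euler class
\[K(\bx+z,\by)\,K(\by,\bx+z)\,e(\by-z)^me(\bx+z)^n=(-1)^{\chi(d',d'')}\,\Psi_z^2\,e(\by-z)^me(\bx+z)^n .\]
The sign is the one which occurs in the pairing of tensor products. So the localisation formula reads
\[J=\ang{(\rho\ts\rho)\Delta\xi,\Delta f}=\big\langle Y(z)\big((\rho\ts\rho)\Delta\xi\big),f\big\rangle .\]

On the other hand, fix $k\ge0$. For large $N$, there is a polynomial $T(\bx,z)$, symmetric in $\bx$, such that $e(\bx)^N\equiv T\,e(\bx-z)^m$ modulo $z^k$. Consider $\Hilb_{d,m+n+N}$, with $\Gm$ still scaling the first $m$ vectors. The locus where the last $N$ vectors vanish is $\Hilb_{d,m+n}$, and its class is $e(\bx)^N$. The locus where the first $m$ vectors vanish is $\Hilb_{d,n+N}$ with the trivial action, and its class is $e(\bx-z)^m$. Therefore
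\[J=\int_{\Hilb_{d,m+n+N}}e^Ngf\equiv\int_{\Hilb_{d,n+N}}Tgf\equiv\ang{\rho(\iota\xi),f}\pmod{z^k}.\]
This proves \eqref{eq:fields}.

By the Gysin sequence, $h^c([\Hilb_{d,m+n}/\Gm])/(z)$ embeds into $h^c(\Hilb_{d,m+n})$. By Lemma \ref{lm:kirwan} and the graded Nakayama lemma, $\cH^c_d$ therefore generates $h^c([\Hilb_{d,m+n}/\Gm])$ over $\bQ[z]$. After inverting $z$, restriction to the fixed locus is surjective, and $\Psi_z\,e(\by-z)^me(\bx+z)^n$ is invertible on that locus. Hence the image of $(\rho\ts\rho)\Delta$ contains $\rho(e^{-m}\cH^c)\ts\rho(e^{-n}\cH^c)$ for all $m,n$.
\end{proof}

In the simplest situation, the modes of a vertex operator are operators of Hall multiplication.

\begin{corollary}\label{cor:modes}
Suppose that $R_z$ acts as the identity on $\cH^c\ts\cH^c$. Let $d\ne0$ and $x=p_1/|d|$. Let $A\in\cH^c_d$ satisfy $\Delta A=A\ts1+1\ts A$ and $p_kA=|d|\,x^kA$ for all $k\ge0$. Then the element $a=\rho(x^{-1}A)$ satisfies
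\[a_{(k)}v=(x^kA)\cdot v,\qquad k\in\bZ,\ v\in V.\]
\end{corollary}

\begin{proof}
By assumption, every symmetric function acts on $A$ through its value at $(x,\dots,x)$. Thus $(x-z)^{-1}A=\frac1{|d|}\sum_{x'\in\bx}(x'-z)^{-1}A$ is an element of $\cH^c_z$, and
\[\Delta\big((x-z)^{-1}A\big)=x^{-1}A\ts1-\sum_{k\ge0}z^{-k-1}\,1\ts x^kA .\]
Write $v=\rho(g)$. The first tensor factors of $\Delta g$ lie in $\cH^c$, and $\cH^c_+$ annihilates $\one$. So $(\rho\ts\rho)\Delta g=\one\ts v$. By \eqref{eq:compat}, $\Delta$ is an algebra homomorphism. Applying \eqref{eq:fields} to $\xi=((x-z)^{-1}A)*g$, we obtain
\[Y(a,z)v-\sum_{k\ge0}z^{-k-1}(x^kA)\cdot v=\sum_{k<0}z^{-k-1}(x^kA)\cdot v.\qedhere\]
\end{proof}

\begin{remark}\label{rm:zero}
Let $Q$ be symmetric, $W=0$ and $\theta=0$. Then $V$ is the vertex algebra \eqref{eq:DMo}, by \cite{JKL}. The component of $\cH^c$ at a vertex $i$ is $\bQ[x]A_i$, and Corollary \ref{cor:modes} shows that $x^kA_i$ acts as the generator $i(k)$ of $\fL$, for a suitable normalisation of $A_i$. Let $u$ be a homogeneous non-commutative polynomial in the $i(k)$ with $k\ge0$. Let $u_n$ be obtained from it by the substitution $i(k)\mapsto i(k-n)$, and let $\bar u\in\cH^c$ be obtained by $i(k)\mapsto x^kA_i$. Then $\rho(e^{-n}\bar u)=u_n\one$. In a fixed degree and for large $n$, both $g\mapsto\rho(e^{-n}g)$ on $\cH^c$ and $u\mapsto u_n\one$ on $U(\fL_+)$ are injective. By \cite[\S6.2]{DMo}, they have the same image. Hence $U(\fL_+)\cong\cH^c$ and $U(\fL)\cong\cH^c[e^{-1}]$, and Theorem \ref{th:vacuum} specialises to \eqref{eq:DMo}.
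\end{remark}

\section{CoHA and enveloping vertex algebras}\label{sec:env}

\subsection{Two filtrations}
Let $s\in\{0,\frac12\}$. For $p\in\frac12\bZ$, let $F^p=F^p_sV$ be the span of the monomials
\begin{equation}\label{eq:monomial}
a^1_{(-n_1)}\cdots a^r_{(-n_r)}\one,\qquad a^k\in V_+,\quad n_k\ge1,\quad\sum_k(n_k-s)\ge p,
\end{equation}
with homogeneous $a^k$. These are variants of Li's filtration \cite{Li}, which corresponds to $s=1$. A monomial in $V_d$ has $r\le|d|$ and degree $\sum_k(\deg a^k-2n_k+2)$. Since every $V_{d'}$ is bounded above, the filtrations are finite on each homogeneous component of $V$.

For both values of $s$, we have $F^{1-s}=V_+$, and $F^{>1-s}$ is spanned by the elements $\partial a$ and $a_{(-1)}b$ with $a,b\in V_+$. So the space
\[\fl=V_+/F^{>1-s}\]
does not depend on $s$. Let $t_{i,k}$ be the operator on $V$ dual to multiplication by $p_{i,k}$, and let $d(a)$ denote the dimension vector of $a$.

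\begin{lemma}\label{lm:filtr}
The following statements hold.
\begin{enumerate}
\item $a_{(n)}F^q\subset F^{q-n-s}$ for $a\in V_+$ and $n\in\bZ$.
\item $v_{(n)}F^q\subset F^{p+q-n-1}$ for $v\in F^p$ and $n\in\bZ$.
\item Let $v$ be a monomial \eqref{eq:monomial}, and let $v_{m,k}\in F^{p-k}$ be obtained from it by replacing $n_m$ with $n_m-k$. Then $t_{i,k}v\equiv\sum_md(a^m)_i\,v_{m,k}$ modulo $F^{>p-k}$.
\item The coproduct $\delta$ preserves the filtration, and makes the associated graded space $\gr_sV$ a vertex bialgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<0$, statement (1) holds by definition. For $n\ge0$, it follows by induction on the length of a monomial, from $a_{(n)}\one=0$ and
\[[a_{(n)},b_{(m)}]=\sum_{j\ge0}\binom nj(a_{(j)}b)_{(n+m-j)}.\]
Statement (2) follows from (1) by induction on the length of $v$, since $(a_{(m)}v)_{(n)}$ is a sum of multiples of $a_{(m-j)}v_{(n+j)}$ and $v_{(m+n-j)}a_{(j)}$.

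Dualising the identity $\Delta(p_{i,k}f)=(p_{i,k}(\bx+z)+p_{i,k}(\by))\Delta f$, we obtain
\begin{equation}\label{eq:t}
[t_{i,k},a_{(n)}]=d(a)_i\,a_{(n+k)}+\sum_{j=1}^k\binom kj(t_{i,j}a)_{(n+k-j)}.
\end{equation}
Together with $t_{i,k}\one=0$ and (1), this gives (3).

The series $\log R_z$ is a linear combination of the terms
\[z^{-k-l}\sum_{i,j}(\chi(j,i)-\chi(i,j))\,p_{i,k}\ts p_{j,l}.\]
By (3) and \eqref{eq:generic}, the dual of the last sum maps $F^p(V\ts V)$ to $F^{>p-k-l}(V\ts V)$. Hence the coefficient of $z^{-m}$ in the dual of $R_z^{\pm1}-1$ lowers the filtration by less than $m$. By \eqref{eq:compat},
\[\delta\,Y(z)=(Y(z)\ts Y(z))\,(R_{14}R_{32}^{-1})^\vee\,\sigma_{23}\,(\delta\ts\delta),\]
and by (2) the coefficient of $z^m$ in $Y(z)$ raises the filtration by at least $m$. For $a\in V_+$, we have $\delta a\in(V\ts V)_+=F^{1-s}(V\ts V)$. Induction on the length of a monomial now shows that $\delta$ preserves the filtration. By (2), $\gr_sV$ is a vertex algebra with products $\gr^p\ts\gr^q\to\gr^{p+q-n-1}$. On it, the last formula holds without the factors $R$, which proves (4).
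\end{proof}

\begin{proposition}\label{prop:gr}
The product $a_{(0)}b$ induces a Lie bracket on $\fl$. Let $C_0=\Cur\fl$, and let $C_{1/2}=\bQ[\partial]\ts\fl$ with zero products. Then $\gr_sV\cong\cU(C_s)$ as vertex bialgebras.
\end{proposition}

\begin{proof}
The vertex algebra $\gr_sV$ is generated by $\gr_s^{1-s}V=\fl$. For $a,b\in\fl$ and $n\ge0$, the product $a_{(n)}b$ lies in $\gr_s^{1-2s-n}V_+$. This space is zero unless $s=n=0$, in which case it is $\fl$. Thus $\fl$ is a quotient of the Lie algebra $V_+/\partial V_+$, and we obtain a surjection of vertex algebras $\cU(C_s)\to\gr_sV$. The elements of $\fl$ are primitive, because $V_+\ts V_+\subset F^{2-2s}(V\ts V)$. So this surjection is a morphism of coalgebras.

A morphism from a connected coalgebra is injective if it is injective on primitive elements. It remains to show that $a_{(-k-1)}\one\ne0$ in $\gr_s^{k+1-s}V$, for non-zero $a\in\fl_d$. As in \cite[\S5.4]{DMo}, we use the operator $t=\sum_it_{i,1}$. By Lemma \ref{lm:filtr}(3), it acts on $\gr_sV$, and $t^k(a_{(-k-1)}\one)=|d|^ka\ne0$.
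\end{proof}

\subsection{The perverse filtration}
We now prove the conjecture of \cite{DMo}. For symmetric $Q$ and $W=0$, the description of $P_p\cH$ below amounts to the degree bounds of \cite[Theorem 1.1]{JN}.

\begin{theorem}\label{th:perverse}
The subspace $P_p\cH$ is the annihilator of $F_{1/2}^{>p/2}V$. Consequently $\fl=\fg^\vee$, and
\[(\gr^P\cH)^\vee=\gr_{1/2}V\cong\cU(C_{1/2}),\qquad C_{1/2}/\partial C_{1/2}=\fg^\vee .\]
\end{theorem}

\begin{proof}
The coproduct $\Delta$ is built from pullbacks and tautological classes, so its coefficients are induced by morphisms of complexes on $M$. The sums which occur are finite on each truncation of $\cA$. Thus the pairing of $f\in P_p\cH_d$ with a monomial \eqref{eq:monomial} equals $\ang{a^1\ts\dots\ts a^r,\Gamma(\varphi)f}$, for a morphism
\[\varphi\colon\tau_{\le p}\cA_d\to\oplus_*\big(\cA_{d(a^1)}\boxtimes\dots\boxtimes\cA_{d(a^r)}\big)\Big[-2\sum_k(n_k-1)\Big].\]
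Since $\oplus$ is finite, the target lies in perverse degrees $\ge\sum_k(2n_k-1)$. If this number exceeds $p$, then $\varphi=0$. So $P_p\cH$ annihilates $F_{1/2}^{>p/2}V$.

For $p=1$ we obtain $\fg\subset\fl^\vee$. By \eqref{eq:integrality} and Proposition \ref{prop:gr}, the spaces $S(\fg\ts\bQ[u])$ and $S(\bQ[\partial]\ts\fl)^\vee$ have the same graded dimension. By induction on $|d|$, so do $\fg_d$ and $\fl_d^\vee$. Hence $\fg=\fl^\vee$. As $\fg u^k$ has perverse degree $2k+1$ and $\partial^k\fl$ has filtration degree $k+\frac12$, the same two results now show that $P_p\cH$ and $(V/F_{1/2}^{>p/2}V)^\vee$ have the same graded dimension.
\end{proof}

In particular, $\fg\subset\cH$ is closed under commutators for every $\Gamma$. Indeed, let $g,g'\in\fg$ and $v\in F_0^2V$. Since $\gr_0V$ is cocommutative, $(1-\sigma)\delta v$ lies in $F_0^3(V\ts V)$, which is annihilated by $g\ts g'$. In case (A) this is the BPS Lie algebra of \cite{DMe}. Exchanging $\Gamma$ and $\Gamma^c$, we see that $\fg^c$ is a Lie subalgebra of $\cH^c$.

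\subsection{The Lie algebra of generators}
The orientation of the stable locus of $M_d$ determines an isomorphism $\bD\cG_d\cong\cG_d[2]$. It induces an isomorphism
\[\nu\colon\fg^c\to\fg^\vee=\fl\]
of degree $-2$. We first express $\nu$ in terms of the vacuum module. Note that $p_{-1}=\sum_{x\in\bx}x^{-1}$ acts on $\cH^c[e^{-1}]$ as a derivation.

\begin{lemma}\label{lm:nu}
For $g\in\fg^c_d$, the class of $\rho(p_{-1}g)$ in $\fl$ is $|d|\,\nu(g)$.
\end{lemma}

\begin{proof}
We have $p_{-1}=c_{|d|-1}/e$, where $c_k$ are the Chern classes of the total tautological bundle. For $f\in\fg_d$, we obtain $\ang{\rho(p_{-1}g),f}=\int_{\Hilb_{d,1}}c_{|d|-1}\,gf$. This pairing is induced by a morphism $\cG_d\to(\bD\cG_d)[-2]$. Such a morphism is a scalar multiple of the isomorphism above, and the scalar can be computed over the stable locus. There the fibres of $\Hilb_{d,1}$ are projective spaces $\mathbb P^{|d|-1}$, on which the tautological bundle is $\mathcal O(1)^{|d|}$. The integral of $c_{|d|-1}$ over a fibre is $|d|$.
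\end{proof}

\begin{theorem}\label{th:lie}
The map $\nu$ is an isomorphism of Lie algebras. Hence $\gr_0V\cong\cU(\Cur\fg^c)$ as vertex bialgebras, where the degrees of the generators $\fg^c$ are lowered by $2$.
\end{theorem}

\begin{proof}
We first lift both brackets to complexes. Choose retractions $r\colon\cA_d\to\cG_d$. Let
\[\beta\colon\oplus_*(\cG_d\boxtimes\cG_{d'})\to\cG_{d+d'}\]
be the Hall commutator followed by $r$. Let $\gamma$ be the morphism with the same source and target which is Verdier dual to
\[(-1)^{\chi(d,d')}(r\boxtimes r)\Res_z\Delta_{d,d'}\colon\cG_{d+d'}\to\oplus_*(\cG_d\boxtimes\cG_{d'})[2].\]
Then $\Gamma^c(\beta)$ is the bracket of $\fg^c$, and $\Gamma^c(\gamma)$ is the bracket of $\fl$, transported by $\nu$. The morphisms $\beta$ and $\gamma$ do not depend on $\Gamma$, and we shall prove that they are equal. We may assume that $\cG_d$, $\cG_{d'}$ and $\cG_{d+d'}$ are non-zero.

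Consider the morphism $\eta\colon\cG_d\boxtimes\cG_{d'}\to\oplus^!\cG_{d+d'}$ adjoint to $\beta-\gamma$. Its source is a simple perverse sheaf with full support, placed in degree $2$. Its target lies in perverse degrees $\ge2$, because $\oplus$ is finite and its image misses the stable locus. So $\eta$ is either zero or injective on perverse cohomology of degree $2$. In the second case, it is injective on the costalk at a general point $(E_1,E_2)$ of $M_d\times M_{d'}$. At such a point, $E_1$ and $E_2$ are stable. They are also non-isomorphic: otherwise $d=d'$ and $M_d$ is a point, so that $\chi(2d,2d)=4$ and $\cG_{2d}=0$. It is therefore enough to compare the two brackets in case (B) of \S\ref{sec:theories}, on the costalks at $E_1$ and $E_2$.

In case (B), the component of $\cH^c$ at a point $E$ is, up to a shift, the Borel--Moore homology of the stack $\pi^{-1}(E)$. By Luna's slice theorem, this stack is the quotient of a cone by $\Aut E$. So tautological classes act through their restrictions to $B\Aut E$. After this restriction, the exponents in $R_z$ become $\frac12(\chi(E_l,E_k)-\chi(E_k,E_l))=0$, for $k,l\in\{1,2\}$. Thus $R_z$ acts as the identity.

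The components of $\cH^c$ at $E_1$ and $E_2$ are free modules of rank one over $H^*(B\Gm)$. Their generators $A$ and $B$ span the costalks of $\cG_d$ and $\cG_{d'}$. They are invariant under translation for degree reasons, and hence primitive, since $E_1$ and $E_2$ are indecomposable. All Chern roots coincide on $B\Gm$, so Corollary \ref{cor:modes} applies to $A$ and $B$. Put $a=\rho(x^{-1}A)$ and $b=\rho(x^{-1}B)$. By Lemma \ref{lm:nu}, they represent $\nu(A)$ and $\nu(B)$. As $p_{-1}$ is a derivation and $A\cdot\one=B\cdot\one=0$, we have
\[\rho(p_{-1}(A*B))=|d'|\,a_{(0)}b,\qquad\rho(p_{-1}(B*A))=|d|\,b_{(0)}a .\]
By skew-symmetry, $(-1)^{\chi(d,d')}b_{(0)}a\equiv-a_{(0)}b$ modulo $\partial V_+$. Hence
\[\rho(p_{-1}[A,B])\equiv(|d|+|d'|)\,a_{(0)}b\pmod{\partial V_+},\]
and Lemma \ref{lm:nu} gives $\nu[A,B]=[\nu A,\nu B]$. So $\beta=\gamma$. The second assertion follows from Proposition \ref{prop:gr}.
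\end{proof}

By Lemma \ref{lm:nu} and the PBW theorem, the ordered monomials in the negative modes of the elements $\rho(p_{-1}g)$, where $g$ runs over a homogeneous basis of $\fg^c$, give a basis of $V$. This completes the proof of Theorem \ref{th:main}. In the commutative case, we obtain the following refinement of the main theorem of \cite{DMo}.

\begin{corollary}\label{cor:comm}
Suppose that $Q$ is symmetric and $\cH$ is commutative, as is the case for $W=0$ and $\theta=0$. Let $C$ be the space of primitive elements of $V$. Then $V\cong\cU(C)$ as vertex bialgebras, $C$ is free over $\bQ[\partial]$, and $C/\partial C\cong\fg^c$ as Lie algebras.
\end{corollary}

\begin{proof}
The first assertion is the Milnor--Moore theorem for connected cocommutative vertex bialgebras \cite{HLX}, see also \cite[\S4.3]{DMo}. By \eqref{eq:t}, we have $[t,\partial]=|d|$ on $V_d$. Since $t$ is locally nilpotent, $\partial$ is injective on $V_+$. Thus each $C_d$ is a torsion-free graded $\bQ[\partial]$-module which is bounded above, so it is free. By the PBW theorem, the morphism of Lie algebras $C/\partial C\to\fl$ is surjective. It is an isomorphism, because $S(C)$ and $S(\bQ[\partial]\ts\fl)$ both have the graded dimension of $V$.
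\end{proof}

\section{A dual CoHA which is not an enveloping vertex algebra}\label{sec:counter}

\subsection{The quiver with potential}
Take the set of vertices $\bZ/6$, with one arrow $i\to j$ whenever $j-i$ is odd. Call this arrow \emph{long} if $j-i=3$. For every simple oriented cycle $c$ which contains a long arrow (including the cycles of length two), add a loop $\omega_c$ at one of the vertices of $c$. We obtain a symmetric quiver $Q$. We put $W=\sum_c\omega_cc$ and $\theta=0$, and work in case (A).

We identify a subset $S\subset\bZ/6$ with the dimension vector which is its characteristic function. Let $N_S$ be the affine space whose coordinates are the arrows between distinct vertices of $S$. Let $Z_S\subset N_S$ be the locus where the product of the arrows of $c$ vanishes, for each of the above cycles $c$ contained in $S$. As $W$ is linear in the loops, dimensional reduction \cite[Appendix A]{Da} identifies $\cH_S$ with the equivariant Borel--Moore homology of $Z_S$, up to a shift. This identification is compatible with Hall products up to sign \cite[Appendix]{RS}. In particular, the part of $\cH_S$ of lowest degree has a basis given by the components of $Z_S$ of maximal dimension. We denote its dual by $V_S^{\mathrm{top}}$. We need the following subsets.
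\begin{itemize}
\item For $S=\{i\}$ and $S=\{i,i+1\}$, the potential vanishes. Let $A_i\in\cH_{\{i\}}$ and $B_i\in\cH_{\{i,i+1\}}$ be the unit classes.
\item For $D_i=\{i,i+3\}$, we have $Z_{D_i}=\{uv=0\}$, where $u,v$ are the two long arrows. So $A_i*A_{i+3}$ and $A_{i+3}*A_i$ form a basis of the lowest part of $\cH_{D_i}$.
\item For $S_i=D_i\cup D_{i+1}$, let $u_1,u_2$ be the long arrows starting at $i$ and $i+1$, and let $v_1,v_2$ be their opposites. Then $Z_{S_i}$ is given by
\[u_1v_1=u_2v_2=u_1v_2m=u_2v_1m'=0,\]
where $m,m'$ are monomials in the other arrows. Its components of maximal dimension are $\{u_1=u_2=0\}$ and $\{v_1=v_2=0\}$. So $B_i*B_{i+3}$ and $B_{i+3}*B_i$ form a basis of the lowest part of $\cH_{S_i}$.
\end{itemize}
The classes $A_i$ are primitive, and
\begin{equation}\label{eq:DeltaB}
\Delta B_i=B_i\ts1+1\ts B_i+\frac{A_i\ts A_{i+1}+A_{i+1}\ts A_i}{y-x-z}.
\end{equation}

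\subsection{The obstruction}
The three squares $S_i$ are glued along the pairs $D_i$ into a M\"obius band. We shall see that a vertex Lie algebra of generators would order each pair $D_i$, consistently along this band.

\begin{theorem}\label{th:counter}
For this quiver with potential, $V$ is not isomorphic to $\cU(C)$ for any vertex Lie algebra $C$, as a vertex algebra graded by dimension vectors and degrees.
\end{theorem}

\begin{proof}
Suppose that $V=\cU(C)$. By the PBW theorem, $C_0=0$ and $C_{\{i\}}=V_{\{i\}}$. Let $a_i\in C$ be dual to $A_i$. Again by the PBW theorem, $V_{D_i}^{\mathrm{top}}$ has a basis which consists of $(a_i)_{(-1)}a_{i+3}$ and an element $c_i\in C$. We take $c_{i+3}=c_i$. The element $b_i=(a_i)_{(0)}a_{i+1}\in C$ pairs non-trivially with $B_i$, by \eqref{eq:DeltaB}. So $(b_i)_{(-1)}b_{i+3}$ lies in the two-dimensional space $V_{S_i}^{\mathrm{top}}$ but not in $C$. Hence
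\begin{equation}\label{eq:line}
\dim(C\cap V_{S_i}^{\mathrm{top}})\le1 .
\end{equation}

Let $*^{\op}=*\circ\sigma$ be the opposite product, and put
\[\alpha_i=\ang{c_i,A_i*A_{i+3}},\qquad\beta_i=\ang{c_i,A_i*^{\op}A_{i+3}}.\]
The map $\Delta$ is an algebra homomorphism for $*$, and therefore also for $*^{\op}$. So a computation which uses only this property and the coproducts of $A_j$ and $B_j$ has the same result, with the same signs, for both products $\bullet\in\{*,*^{\op}\}$. For example, $\ang{(a_i)_{(-1)}a_{i+3},A_i\bullet A_{i+3}}=\pm1$ does not depend on $\bullet$. Since $c_i$ is not proportional to $(a_i)_{(-1)}a_{i+3}$, and since $\chi(i,i+3)=-1$, we have
\begin{equation}\label{eq:twist}
\alpha_i\ne\beta_i,\qquad(\alpha_{i+3},\beta_{i+3})=-(\beta_i,\alpha_i).
\end{equation}

Now expand $\Delta(B_i\bullet B_{i+3})=\Delta B_i\bullet\Delta B_{i+3}$, using \eqref{eq:DeltaB}. Its component in $\cH_{D_i}\ts\cH_{D_{i+1}}$ has leading term
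\[\pm z^{-2}(A_i\bullet A_{i+3})\ts(A_{i+1}\bullet A_{i+4}).\]
Its component with first factor in $\cH_{\{i+1\}}$ has residue $\pm A_{i+1}\ts(A_i\bullet B_{i+3})$. In turn, the component of $\Delta(A_i\bullet B_{i+3})$ with first factor in $\cH_{\{i+4\}}$ has residue $\pm A_{i+4}\ts(A_i\bullet A_{i+3})$. The same computation applies with $D_i$ and $D_{i+1}$ exchanged. We obtain
\begin{align*}
\ang{(a_{i+1})_{(0)}(a_{i+4})_{(0)}c_i,\ B_i\bullet B_{i+3}}&=\pm\ang{c_i,A_i\bullet A_{i+3}},\\
\ang{(a_i)_{(0)}(a_{i+3})_{(0)}c_{i+1},\ B_i\bullet B_{i+3}}&=\pm\ang{c_{i+1},A_{i+1}\bullet A_{i+4}},\\
\ang{(c_i)_{(1)}c_{i+1},\ B_i\bullet B_{i+3}}&=\pm\ang{c_i,A_i\bullet A_{i+3}}\ang{c_{i+1},A_{i+1}\bullet A_{i+4}},
\end{align*}
with signs independent of $\bullet$. The three elements of $V$ on the left belong to $C$. They have degree $4+\sum_{j\in S_i}\deg a_j$, which is the degree of $V_{S_i}^{\mathrm{top}}$. By \eqref{eq:line}, the vectors
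\[(\alpha_i,\beta_i),\qquad(\alpha_{i+1},\beta_{i+1}),\qquad(\alpha_i\alpha_{i+1},\beta_i\beta_{i+1})\]
lie on one line through the origin. Therefore the point $[\alpha_i:\beta_i]=[\alpha:\beta]$ of $\mathbb P^1$ does not depend on $i$, and $\alpha\beta(\alpha-\beta)=0$. By \eqref{eq:twist}, we have $\alpha\ne\beta$, so this point is $[1:0]$ or $[0:1]$. But \eqref{eq:twist} also gives $[\alpha:\beta]=[\beta:\alpha]$, which is a contradiction.
\end{proof}

\end{document}
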